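\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\no}{\mathbf{n}}
\newcommand{\uk}{\underline{k}}
\newcommand{\ok}{\overline{k}}
\newcommand{\uA}{\underline{A}}
\newcommand{\oA}{\overline{A}}
\newcommand{\Div}{\operatorname{div}}

\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Nonlocal-to-Local Convergence for Singular, Anisotropic Cahn-Hilliard Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abels and Terasawa showed that weak solutions of a convective nonlocal Cahn-Hilliard equation with singular, anisotropic kernels converge, along subsequences, to a weak solution of an anisotropic local equation. We give a short and self-contained proof. It uses neither the compactness theorems of Bourgain, Brezis, Mironescu and Ponce nor any convergence result for the nonlocal energies. Compactness comes from averaging over spherical caps, and the limit is identified by means of a nonlocal gradient. The argument covers Lipschitz domains and initial data of merely bounded energy, and it gives the energy identity for the limit.
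\end{abstract}

\noindent{\bf AMS-Classification:} Primary: 45K05; Secondary: 35B40, 35K61

\section{Introduction}\label{sec:intro}

Phase separation in a binary mixture is commonly modelled either by the local equation of Cahn and Hilliard~\cite{CH} or by its nonlocal counterpart, which Giacomin and Lebowitz~\cite{GL} obtained from a particle system. With a prescribed velocity $\ve_\eps$, the nonlocal model in a bounded domain $\Omega\subset\R^d$ reads
\begin{alignat}{2}
\partial_t c_\eps+\Div(\ve_\eps c_\eps)&=\Div(m(c_\eps)\nabla\mu_\eps)&\qquad&\text{in }Q_T:=\Omega\times(0,T),\label{eq:nl1}\\
\mu_\eps&=\LL_\eps c_\eps+f'(c_\eps)&&\text{in }Q_T,\label{eq:nl2}\\
\no\cdot(m(c_\eps)\nabla\mu_\eps-\ve_\eps c_\eps)&=0&&\text{on }\partial\Omega\times(0,T),\label{eq:nl3}\\
c_\eps|_{t=0}&=c_{0,\eps}&&\text{in }\Omega.\label{eq:nl4}
\end{alignat}
The unknowns are the order parameter $c_\eps$ and the chemical potential $\mu_\eps$. The function $m$ is the mobility, $f$ is a singular potential such as the logarithmic one, and
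\[
\LL_\eps u(x)=\operatorname{p.v.}\int_\Omega k_\eps(x-y)(u(x)-u(y))\,dy .
\]
If the kernels $k_\eps$ concentrate at the origin as $\eps\to0$, one expects to recover the local model
\begin{alignat}{2}
\partial_t c+\Div(\ve c)&=\Div(m(c)\nabla\mu)&\qquad&\text{in }Q_T,\label{eq:l1}\\
\mu&=-\Div(A\nabla c)+f'(c)&&\text{in }Q_T,\label{eq:l2}\\
\no\cdot(m(c)\nabla\mu-\ve c)&=\no\cdot A\nabla c=0&&\text{on }\partial\Omega\times(0,T),\label{eq:l3}\\
c|_{t=0}&=c_0&&\text{in }\Omega,\label{eq:l4}
\end{alignat}
with a matrix $A$ given by the second moments of the kernels.

For radial kernels this limit was justified on the torus by Melchionna, Ranetbauer, Scarpa, and Trussardi~\cite{MRST} and by Davoli, Ranetbauer, Scarpa, and Trussardi~\cite{DRST}. Bounded domains were treated by Davoli, Scarpa, and Trussardi~\cite{DST1,DST2}, and rates were obtained by Abels and Hurm~\cite{AH}. Abels and Terasawa~\cite[Theorem~4.1]{AT} extended the convergence to kernels that need not be radial, integrable or regular. Since then, Abels, Hurm, and Knopf~\cite{AHK} have proved strong convergence of the operators for a narrower class of kernels, and Balzarotti and Fanizza~\cite{BF} have treated kernels of fractional type with nonlocal Neumann conditions.

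The proof in \cite{AT} builds on the theory of Bourgain, Brezis, and Mironescu~\cite{BBM} and Ponce~\cite{P1,P2}. It uses Ponce's compactness theorem, the pointwise limit of the energies from Foghem Gounoue, Kassmann, and Voigt~\cite{FKV}, and a $\Gamma$-liminf inequality. Following \cite{DST2}, it estimates the mean of $\mu_\eps$ and the term $f'(c_\eps)$ separately, and it identifies the limit of $\LL_\eps c_\eps$ as a subgradient.

Our purpose is to prove the theorem of Abels and Terasawa without this theory. We use only textbook facts on Sobolev spaces, weak convergence and the Fourier transform. There are three simplifications.
\begin{enumerate}
\item We compare a function with its averages over spherical caps. This gives a uniform interpolation inequality in one step, in the interior and at the boundary alike. It provides the strong convergence of $c_\eps$, and also the convexity behind the energy identity.
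\item We use that the second equation is linear in its nonlocal part. A nonlocal gradient of $c_\eps$ is bounded in $L^2$ and tends to $A\nabla c$ in the sense of distributions. This yields $c\in H^1$, the limit operator and its boundary condition together.
\item A single test function bounds both $f'(c_\eps)$ and the mean of $\mu_\eps$.
\end{enumerate}

Several ingredients have precedents. The interpolation inequality is known as a consequence of Ponce's theorem, cf.\ \cite{DRST} and \cite[Lemma~2.4]{AT}. On the torus, Abels, Hurm, and Moser~\cite[Theorem~2.4]{AHM} proved a version of it by Fourier analysis, and telescoping sums along rays are used in \cite{BBM,P1}. Nonlocal gradients were studied by Mengesha and Spector~\cite{MS}, and moving a difference quotient onto the test function is an idea of \cite{BBM}. Related weak convergence arguments are due to Andreu, Maz\'on, Rossi, and Toledo~\cite{AMRT} and, for Cahn-Hilliard equations on the torus, to Elbar and Skrzeczkowski~\cite{ES}. Statements similar to our Lemma~\ref{lem:gradient} appear in \cite[Proposition~2.11]{BF} and in Foghem~\cite{F}. The energy identity adapts the chain rule for convex functionals in Brezis~\cite[Lemme~3.3]{B}. Testing with monotone functions of $c$ is classical, and our third point is a substitute for the mean value estimate of Kenmochi, Niezg\'odka, and Paw{\l}ow~\cite{KNP}.

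Section~\ref{sec:prelim} contains the assumptions and two lemmas on the nonlocal forms. Section~\ref{sec:estimates} contains two lemmas on weak solutions. The convergence theorem is stated and proved in Section~\ref{sec:limit}.

\section{Assumptions and Preliminaries}\label{sec:prelim}

Let $T>0$, and let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain of diameter $D$. The mobility $m\colon[-1,1]\to(0,\infty)$ is continuous. The potential $f\in C([-1,1])\cap C^2((-1,1))$ satisfies $f''\ge-\kappa$ for some $\kappa\ge0$, and $f'(s)\to\pm\infty$ as $s\to\pm1$. The measurable kernels $k_\eps\colon\R^d\setminus\{0\}\to[0,\infty)$, $\eps\in(0,1)$, have the following properties.
\begin{enumerate}
\item[(A1)] Each $k_\eps$ is even.
\item[(A2)] There are $\gamma,\Gamma>0$, invertible matrices $\uA,\oA$ and radial kernels $\uk_\eps,\ok_\eps\geq0$ with
\[
\gamma\,\uk_\eps(\uA z)\le k_\eps(z)\le\Gamma\,\ok_\eps(\oA z)\qquad\text{for all }z\ne0 .
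\]
Both $\nu_\eps=\uk_\eps$ and $\nu_\eps=\ok_\eps$ satisfy
\[
\int_{\R^d}\nu_\eps(z)\min(1,|z|^2)\,dz=1,\qquad
\lim_{\eps\to0}\int_{|z|\ge\delta}\nu_\eps(z)\,dz=0\quad\text{for all }\delta>0 .
\]
\item[(A3)] The limit $A:=\lim_{\eps\to0}\frac12\int_{|z|<1}k_\eps(z)\,z\otimes z\,dz$ exists.
\end{enumerate}

\begin{remark}\label{rem:hyp}
This is the setting of \cite{AT}, where $\partial\Omega$ is of class $C^2$, up to two clarifications.
\begin{enumerate}
\item In \cite{AT} the matrix $A$ is printed without the factor $\frac12$ and with an integral over $\R^d$. The factor is forced by the normalization of $\LL_\eps$. The truncation is needed because the values of $k_\eps$ for $|z|>D$ do not enter the equation. Compare \cite[(K3)]{BF}. By (A2), the limit in (A3) always exists along a subsequence, which is all that our proof needs.
\item The conditions $d\ge2$ and $f'(s)\to\pm\infty$ are not listed in \cite{AT} but are used there, the first one through \cite[Theorem~1.2]{P1}. We return to them in Remark~\ref{rem:sharp}.
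\end{enumerate}
\end{remark}

Splitting the integrals at $|z|=\delta$, we infer from (A2) that for every $R>0$
\begin{equation}\label{eq:moments}
\sup_{\eps}\int_{|z|<R}k_\eps|z|^2\,dz<\infty,\qquad
\int_{|z|<R}k_\eps|z|^3\,dz\to0,\qquad
\int_{|z|<R}\uk_\eps|z|^2\,dz\to1
\end{equation}
as $\eps\to0$. Likewise, the unit ball in (A3) can be replaced by any bounded neighbourhood of $0$. Choosing $\{|\uA z|<1\}$ and using that $\uk_\eps$ is radial, we get
\[
2\,\xi\cdot A\xi\ge\frac{\gamma}{d\,|\det\uA|}\,|\uA^{-T}\xi|^2\qquad\text{for all }\xi\in\R^d.
\]
Thus the symmetric matrix $A$ is positive definite.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_*$ for the Hilbert norm of $H^1(\Omega)'$. For $\eps>0$ let
\[
\B_\eps(u,w):=\frac12\int_\Omega\int_\Omega k_\eps(x-y)(u(x)-u(y))(w(x)-w(y))\,dx\,dy ,
\]
and let $V_\eps$ be the space of all $u\in L^2(\Omega)$ with $\B_\eps(u,u)<\infty$. For $\eps=0$ let $V_0:=H^1(\Omega)$ and $\B_0(u,w):=\int_\Omega A\nabla u\cdot\nabla w\,dx$. In both cases the energy is
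\[
E_\eps(u):=\frac12\B_\eps(u,u)+\int_\Omega f(u)\,dx\qquad\text{for }u\in V_\eps,\ |u|\le1 .
\]
If $\tilde u\in H^1(\R^d)$ extends $u\in H^1(\Omega)$, then $\|\tilde u(\cdot+z)-\tilde u\|_{L^2(\R^d)}\le|z|\,\|\nabla\tilde u\|_{L^2(\R^d)}$. Hence \eqref{eq:moments} gives
\begin{equation}\label{eq:H1bound}
\B_\eps(u,u)\le C\|u\|_{H^1(\Omega)}^2 .
\end{equation}
Here and below $C$ denotes constants that do not depend on $\eps$.

\begin{lemma}\label{lem:interpolation}
For every $\delta>0$ there are $C_\delta,\eps_\delta>0$ such that
\[
\|u\|^2\le\delta\,\B_\eps(u,u)+C_\delta\|u\|_*^2\qquad\text{for all }\eps\in(0,\eps_\delta),\ u\in V_\eps .
\]
\end{lemma}

\begin{proof}
After the change of variables $x\mapsto\uA x$ we may assume $\uA=I$. Since $\Omega$ is a bounded Lipschitz domain, there are open sets $U_1,\dots,U_J$ with union $\Omega$, nonempty open caps $S_1,\dots,S_J\subset\Sp$ and $s_0>0$ such that
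\[
x+t\omega\in\Omega\qquad\text{for all }x\in U_j,\ \omega\in S_j,\ t\in[0,s_0].
\]
Extend $u$ by zero and put $N(z):=\int_{\Omega\cap(\Omega-z)}|u(x+z)-u(x)|^2\,dx$, so that $\int_{\R^d}k_\eps N\,dz=2\B_\eps(u,u)$. For $0<r\le s\le s_0$ let $n:=\lfloor s/r\rfloor$ and $\rho:=nr\in[s/2,s]$. We compare $u$ with the averages
\[
M_ju(x):=\frac1{|S_j|}\int_{S_j}u(x+\rho\omega)\,d\omega .
\]
Going from $x$ to $x+\rho\omega$ in $n$ steps of length $r$ gives $\|u(\cdot+\rho\omega)-u\|_{L^2(U_j)}^2\le n^2N(r\omega)$ for $\omega\in S_j$. By Jensen's inequality,
\begin{equation}\label{eq:close}
\|u-M_ju\|_{L^2(U_j)}^2\le\frac{s^2}{r^2|S_j|}\int_{\Sp}N(r\omega)\,d\omega .
\end{equation}

The operator $M_j$ is the Fourier multiplier with symbol $\sigma_j(\rho\xi)$, where $\sigma_j(\xi):=|S_j|^{-1}\int_{S_j}e^{i\xi\cdot\omega}\,d\omega$. Clearly $|\sigma_j|\le1$. Moreover, $\sigma_j(\xi)\to0$ as $|\xi|\to\infty$. Indeed, for an orthogonal matrix $O$,
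\[
\sigma_j(\lambda Oe_1)=\frac1{|S_j|}\int_{O^TS_j}e^{i\lambda\omega_1}\,d\omega\to0\qquad\text{as }\lambda\to\infty
\]
by the Riemann-Lebesgue lemma, since for $d\ge2$ the distribution of $\omega_1$ on the sphere has a density. The convergence is uniform in $O$ because the indicator functions of the sets $O^TS_j$ form a compact subset of $L^1(\Sp)$. Fix $R$ such that $|\sigma_j(\xi)|^2\le\frac1{4J}$ for $|\xi|\ge R$ and all $j$. Plancherel's theorem and the bound $|\hat u(\xi)|\le C(1+|\xi|)\|u\|_*$ yield
\begin{equation}\label{eq:smooth}
\|M_ju\|_{L^2(\R^d)}^2\le\frac1{4J}\|u\|^2+\int_{|\xi|\le2R/s}|\hat u(\xi)|^2\,d\xi\le\frac1{4J}\|u\|^2+C_s\|u\|_*^2 .
\end{equation}

Insert \eqref{eq:close} and \eqref{eq:smooth} in $\|u\|^2\le2\sum_j\big(\|u-M_ju\|_{L^2(U_j)}^2+\|M_ju\|_{L^2(U_j)}^2\big)$ and absorb the term $\frac12\|u\|^2$. We obtain
\[
r^2\big(\|u\|^2-4JC_s\|u\|_*^2\big)\le Cs^2\int_{\Sp}N(r\omega)\,d\omega\qquad\text{for all }r\in(0,s],
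\]
with $C$ independent of $r$ and $s$. Multiply by $\uk_\eps(re_1)r^{d-1}$ and integrate over $(0,s)$:
\[
\big(\|u\|^2-4JC_s\|u\|_*^2\big)\int_{|z|<s}\uk_\eps|z|^2\,dz\le Cs^2\int_{|z|<s}\uk_\eps N\,dz\le Cs^2\,\B_\eps(u,u).
\]
Now choose $s$ with $2Cs^2\le\delta$. By \eqref{eq:moments}, the integral on the left is at least $\frac12$ for small $\eps$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:gradient}
Let $0<\eps_n\to0$, $u_n\rightharpoonup u$ in $L^2(\Omega)$ and $\B_{\eps_n}(u_n,u_n)\le M$. Then $u\in H^1(\Omega)$, $\|\nabla u\|^2\le CM$, and
\[
\B_{\eps_n}(u_n,\varphi)\to\B_0(u,\varphi)\qquad\text{for all }\varphi\in C_0^\infty(\R^d).
\]
\end{lemma}

\begin{proof}
Write $k_n:=k_{\eps_n}$ and define the nonlocal gradient
\[
G_n(x):=\frac12\int_\Omega k_n(x-y)(u_n(x)-u_n(y))(x-y)\,dy .
\]
The Cauchy-Schwarz inequality and \eqref{eq:moments} give $\|G_n\|^2\le CM$. For $\psi\in C_0^\infty(\Omega)^d$ we have, uniformly in $n$ and $|z|<D$,
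\[
\int_{\Omega\cap(\Omega+z)}(u_n(x)-u_n(x-z))\,\psi(x)\,dx=-\int_\Omega u_n\,(z\cdot\nabla)\psi\,dx+O(|z|^2).
\]
Indeed, if $|z|<\operatorname{dist}(\operatorname{supp}\psi,\partial\Omega)$, the left side equals $\int_\Omega u_n(x)(\psi(x)-\psi(x+z))\,dx$ and Taylor's formula applies. For the remaining $z$ it suffices that both integrals are bounded. Take the scalar product with $\frac12k_n(z)z$ and integrate over $|z|<D$. By (A3) and \eqref{eq:moments},
\[
\int_\Omega G_n\cdot\psi\,dx\to-\int_\Omega u\,\Div(A\psi)\,dx .
\]
So $G_n\to A\nabla u$ in the sense of distributions. As $G_n$ is bounded in $L^2(\Omega)^d$ and $A$ is invertible, we get $u\in H^1(\Omega)$, $\|\nabla u\|^2\le CM$ and $G_n\rightharpoonup A\nabla u$ in $L^2(\Omega)^d$.

Finally, $\varphi(x)-\varphi(y)=(x-y)\cdot\nabla\varphi(x)+O(|x-y|^2)$. Hence the Cauchy-Schwarz inequality and \eqref{eq:moments} show that
\[
\Big|\B_{\eps_n}(u_n,\varphi)-\int_\Omega G_n\cdot\nabla\varphi\,dx\Big|^2\le C_\varphi M\int_{|z|<D}k_n|z|^4\,dz\to0 .\qedhere
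\]
\end{proof}

\section{Estimates for Weak Solutions}\label{sec:estimates}

The next definition covers the nonlocal system \eqref{eq:nl1}-\eqref{eq:nl4} for $\eps>0$ and the local system \eqref{eq:l1}-\eqref{eq:l4} for $\eps=0$.

\begin{definition}\label{def:weak}
Let $\eps\in[0,1)$ and $\ve\in L^2(Q_T)^d$. A pair $(c,\mu)$ is a weak solution with velocity $\ve$ and initial value $c(0)$ if $c\colon[0,T]\to L^2(\Omega)$ is weakly continuous,
\[
c\in L^\infty(0,T;V_\eps)\cap W^1_2(0,T;H^1(\Omega)'),\qquad\mu\in L^2(0,T;H^1(\Omega)),
\]
$|c|<1$ almost everywhere, $f'(c)\in L^2(Q_T)$, and for almost every $t\in(0,T)$
\begin{alignat}{2}
\langle\partial_tc,\varphi\rangle&=\int_\Omega(c\ve-m(c)\nabla\mu)\cdot\nabla\varphi\,dx&\qquad&\text{for all }\varphi\in H^1(\Omega),\label{eq:w1}\\
(\mu,\varphi)&=\B_\eps(c,\varphi)+(f'(c),\varphi)&&\text{for all }\varphi\in V_\eps .\label{eq:w2}
\end{alignat}
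\end{definition}

Existence for small $\eps>0$ is the subject of \cite[Theorem~3.2]{AT} and is not needed here. We do not assume an energy inequality, since it holds automatically.

\begin{lemma}\label{lem:energy}
There is $\eps_0>0$ such that for $\eps\in[0,\eps_0)$ every weak solution satisfies $c\in C([0,T];L^2(\Omega))$ and, for all $t\in[0,T]$,
\begin{equation}\label{eq:energy}
E_\eps(c(t))+\int_0^t\!\int_\Omega m(c)|\nabla\mu|^2\,dx\,d\tau=E_\eps(c(0))+\int_0^t\!\int_\Omega c\ve\cdot\nabla\mu\,dx\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $\eps$. There is a constant $C_1$ such that
\begin{equation}\label{eq:q}
q(u):=\B(u,u)+C_1\|u\|_*^2-(\kappa+1)\|u\|^2\ge0\qquad\text{for all }u\in V .
\end{equation}
For small $\eps>0$ this is Lemma~\ref{lem:interpolation}. For $\eps=0$ it follows from $\|u\|^2\le\|u\|_{H^1(\Omega)}\|u\|_*$ and the positivity of $A$. On $K:=\{u\in V:|u|\le1\}$ we can write
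\begin{equation}\label{eq:split}
E(u)+\frac{C_1}2\|u\|_*^2=\Phi(u)+\frac12\|u\|^2,\qquad\Phi(u):=\frac{q(u)}2+\int_\Omega\Big(f(u)+\frac\kappa2u^2\Big)dx .
\end{equation}
Extend $E$ and $\Phi$ by $+\infty$ outside $K$. Then $\Phi$ is convex and lower semicontinuous on $L^2(\Omega)$, by Fatou's lemma if $\eps>0$ and by weak compactness in $H^1(\Omega)$ if $\eps=0$. So $\Phi(c(t))$ and $\|c(t)\|^2$ are lower semicontinuous in $t$, while $\|c(t)\|_*$ is continuous. Therefore $e(t):=E(c(t))$ is lower semicontinuous. Being essentially bounded, it is finite for every $t$.

For almost every $t$ and all $w\in K$, test \eqref{eq:w2} with $c(t)-w$. Using $f''\ge-\kappa$ and \eqref{eq:q}, we find
\begin{align*}
(\mu(t),c(t)-w)&\ge e(t)-E(w)+\frac12\B(c(t)-w,c(t)-w)-\frac\kappa2\|c(t)-w\|^2\\
&\ge e(t)-E(w)-\frac{C_1}2\|c(t)-w\|_*^2 .
\end{align*}
Let $0\le t_1<t_2\le T$ and $0<h<t_2-t_1$. Choose $w=c(\max(t-h,t_1))$ and put $D_h(t):=(c(t)-w)/h$. Dividing by $h$ and integrating over $(t_1,t_2)$ gives
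\[
\frac1h\int_{t_2-h}^{t_2}e(t)\,dt-e(t_1)\le\int_{t_1}^{t_2}\langle D_h,\mu\rangle\,dt+\frac{C_1h}2\int_{t_1}^{t_2}\|D_h\|_*^2\,dt .
\]
As $h\to0$ we have $D_h\to\partial_tc$ in $L^2(t_1,t_2;H^1(\Omega)')$. By lower semicontinuity,
\[
e(t_2)-e(t_1)\le\int_{t_1}^{t_2}\langle\partial_tc,\mu\rangle\,dt .
\]
So far we have used only \eqref{eq:w2} and the regularity of $(c,\mu)$, which are invariant under time reversal. Hence the opposite inequality holds as well, and \eqref{eq:w1} with $\varphi=\mu(t)$ gives \eqref{eq:energy}.

In particular $e$ is continuous. By \eqref{eq:split}, the sum of the lower semicontinuous functions $\Phi(c(t))$ and $\frac12\|c(t)\|^2$ is continuous, so each of them is. Thus the weakly continuous function $c$ is continuous in $L^2(\Omega)$.
\end{proof}

\begin{lemma}\label{lem:potential}
Let $m_\Omega\in(-1,1)$. Every weak solution whose initial value has mean $m_\Omega$ satisfies
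\[
\|f'(c(t))\|+\|\mu(t)\|_{H^1(\Omega)}\le C\big(1+\|\nabla\mu(t)\|\big)\qquad\text{for almost every }t,
\]
where $C$ depends only on $\Omega$, $f$ and $m_\Omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:w1} with $\varphi=1$, each $c(t)$ has mean $m_\Omega$. We fix $t$ and omit it. The function $g(s):=f'(s)+\kappa s$ is nondecreasing. With $h:=\mu+\kappa c$, equation \eqref{eq:w2} becomes
\[
\B_\eps(c,\varphi)+(g(c),\varphi)=(h,\varphi).
\]
Taking $\varphi=1$ shows that $g(c)$ and $h$ have the same mean, say $a$.

For $\lambda\in(0,1)$ put $\varphi_\lambda:=g(\max(-\lambda,\min(c,\lambda)))-a$. This is a nondecreasing Lipschitz function of $c$. Hence $\varphi_\lambda\in V_\eps$ and $\B_\eps(c,\varphi_\lambda)\ge0$, so that $(g(c)-a,\varphi_\lambda)\le(h-a,\varphi_\lambda)$. As $\lambda\to1$, $\varphi_\lambda\to g(c)-a$ in $L^2(\Omega)$ by dominated convergence. With Poincar\'e's inequality and $|c|\le1$ we conclude that
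\begin{equation}\label{eq:osc}
\|g(c)-a\|\le\|h-a\|\le C(1+\|\nabla\mu\|).
\end{equation}
It remains to bound $a$. Fix $b\in(|m_\Omega|,1)$. Markov's inequality for $1\pm c$ shows that the sets $\{c\le b\}$ and $\{c\ge-b\}$ both have measure at least $\theta:=\frac12(b-|m_\Omega|)|\Omega|$. On the first set $g(c)\le g(b)$, and on the second $g(c)\ge g(-b)$. Therefore
\[
|a|\le\max(|g(b)|,|g(-b)|)+\theta^{-1/2}\|g(c)-a\| .
\]
Together with \eqref{eq:osc} this bounds $\|g(c)\|$ and $\|h\|$, which proves the lemma.
\end{proof}

\section{Nonlocal to Local Limit}\label{sec:limit}

The following result contains \cite[Theorem~4.1]{AT}, read as explained in Remark~\ref{rem:hyp}. There it is assumed that $c_0\in H^1(\Omega)$ and $\B_\eps(c_{0,\eps},c_{0,\eps})\to\B_0(c_0,c_0)$, and the energy inequality is asserted for the limit.

\begin{theorem}\label{thm:main}
Let the assumptions of Section~\ref{sec:prelim} hold, and let $m_\Omega\in(-1,1)$ and $\eps_*\in(0,1)$. For $\eps\in(0,\eps_*)$ let $(c_\eps,\mu_\eps)$ be a weak solution of \eqref{eq:nl1}-\eqref{eq:nl4} whose initial value $c_{0,\eps}$ satisfies $|c_{0,\eps}|\le1$ and has mean $m_\Omega$. Suppose that, as $\eps\to0$,
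\[
\ve_\eps\rightharpoonup\ve\ \text{ in }L^2(Q_T)^d,\qquad c_{0,\eps}\to c_0\ \text{ in }L^2(\Omega),\qquad\limsup_{\eps\to0}\B_\eps(c_{0,\eps},c_{0,\eps})<\infty .
\]
Then every sequence $\eps_n\to0$ has a subsequence along which
\begin{alignat}{2}
\mu_{\eps_n}&\rightharpoonup\mu&\qquad&\text{in }L^2(0,T;H^1(\Omega)),\label{eq:convmu}\\
c_{\eps_n}&\to c&&\text{in }C([0,T];L^2(\Omega))\text{ and almost everywhere in }Q_T.\label{eq:convc}
\end{alignat}
The limit $(c,\mu)$ is a weak solution of \eqref{eq:l1}-\eqref{eq:l4}, and for all $t\in[0,T]$
\begin{equation}\label{eq:limitenergy}
E_0(c(t))+\int_0^t\!\int_\Omega m(c)|\nabla\mu|^2\,dx\,d\tau=E_0(c_0)+\int_0^t\!\int_\Omega c\ve\cdot\nabla\mu\,dx\,d\tau .
\end{equation}
If $\partial\Omega$ is of class $C^2$, then $c\in L^2(0,T;H^2(\Omega))$, and \eqref{eq:l2} and $\no\cdot A\nabla c=0$ hold almost everywhere.
\end{theorem}

\begin{proof}
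We write the index $n$ for $\eps_n$, take $n$ large, and do not relabel subsequences.

\emph{Step 1: Bounds.} The function $f$ is bounded, $m$ lies between two positive constants, $|c_n|\le1$, and $\ve_n$ is bounded in $L^2(Q_T)^d$. Hence \eqref{eq:energy} and Young's inequality give
\begin{equation}\label{eq:apriori}
\sup_{t\in[0,T]}\B_n(c_n(t),c_n(t))+\|\nabla\mu_n\|_{L^2(Q_T)}^2\le C .
\end{equation}
By Lemma~\ref{lem:potential}, $\mu_n$ is bounded in $L^2(0,T;H^1(\Omega))$ and $f'(c_n)$ is bounded in $L^2(Q_T)$. In particular \eqref{eq:convmu} holds for a subsequence. By \eqref{eq:w1}, $\partial_tc_n$ is bounded in $L^2(0,T;H^1(\Omega)')$.

\emph{Step 2: Strong convergence.} The maps $c_n\colon[0,T]\to H^1(\Omega)'$ are equicontinuous. They take values in a bounded subset of $L^2(\Omega)$, which is relatively compact in $H^1(\Omega)'$. By the Arzel\`a-Ascoli theorem, a subsequence converges in $C([0,T];H^1(\Omega)')$ to some $c$ with $c(0)=c_0$. It follows that $c_n(t)\rightharpoonup c(t)$ in $L^2(\Omega)$ for every $t$. Lemma~\ref{lem:gradient} and \eqref{eq:apriori} then give $\sup_t\|c(t)\|_{H^1(\Omega)}\le C$ and
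\begin{equation}\label{eq:convB}
\B_n(c_n(t),\varphi)\to\B_0(c(t),\varphi)\qquad\text{for all }t\in[0,T],\ \varphi\in C_0^\infty(\R^d).
\end{equation}
By \eqref{eq:H1bound} and \eqref{eq:apriori}, $\B_n(c_n(t)-c(t),c_n(t)-c(t))\le C$ for all $t$. Applying Lemma~\ref{lem:interpolation} to $c_n(t)-c(t)$, we obtain
\[
\limsup_{n\to\infty}\sup_{t\in[0,T]}\|c_n(t)-c(t)\|^2\le C\delta\qquad\text{for every }\delta>0 .
\]
This proves \eqref{eq:convc} for a further subsequence.

\emph{Step 3: The limit equations.} Almost everywhere on $\{|c|=1\}$ we have $|f'(c_n)|\to\infty$, so this set is null by Fatou's lemma. Hence $f'(c_n)\to f'(c)$ almost everywhere and, being bounded, weakly in $L^2(Q_T)$. Since $c_n$ and $m(c_n)$ converge boundedly almost everywhere,
\[
c_n\ve_n-m(c_n)\nabla\mu_n\rightharpoonup c\ve-m(c)\nabla\mu\qquad\text{in }L^2(Q_T)^d .
\]
Moreover, $\partial_tc_n\rightharpoonup\partial_tc$ in $L^2(0,T;H^1(\Omega)')$. Now take $\varphi\in C_0^\infty(\R^d)$ in \eqref{eq:w1} and \eqref{eq:w2}, multiply by $\zeta\in C_0^\infty(0,T)$ and integrate in time. Every term converges. For the nonlocal term this follows from \eqref{eq:convB} by dominated convergence, in view of \eqref{eq:H1bound} and \eqref{eq:apriori}. Letting $\varphi$ run through a countable set that is dense in $H^1(\Omega)$, we see that $(c,\mu)$ is a weak solution for $\eps=0$.

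Lemma~\ref{lem:energy} with $\eps=0$ now gives \eqref{eq:limitenergy}. The last assertion is the usual $H^2$-regularity for the elliptic problem \eqref{eq:w2}, because $\mu-f'(c)\in L^2(Q_T)$.
\end{proof}

\begin{remark}\label{rem:sharp}
We comment on the two conditions in Remark~\ref{rem:hyp}(2).
\begin{enumerate}
\item The blow-up of $f'$ is used only to show $|c|<1$ in Step~3. If $f'$ has a finite limit at an endpoint, extend it by continuity. The theorem and its proof remain valid, except that $c$ may attain this endpoint.
\item The theorem is false for $d=1$. Let $\Omega=(0,1)$, $T=1$, $m=1$, and $f=0$ on $[-\frac34,\frac34]$. With $n:=\lceil1/\eps\rceil$, let $k_\eps$ be the multiple of the indicator function of $\{\frac1n<|z|<\frac1n+n^{-8}\}$ for which $\int k_\eps z^2\,dz=1$. Put
\[
c_\eps:=\frac12+\frac t4\sin(2\pi nx),\qquad\mu_\eps:=\LL_\eps c_\eps,\qquad
\ve_\eps:=\frac1{c_\eps}\Big(\partial_x\mu_\eps+\frac{\cos(2\pi nx)-1}{8\pi n}\Big).
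\]
This is a weak solution with initial value $\frac12$. Since $c_\eps$ has period $\frac1n$, we have $\partial_x\mu_\eps=O(n^{-4})$, apart from boundary terms of size $O(n^3)$ on a set of measure at most $2n^{-8}$. Thus $\ve_\eps\to0$ in $L^2(Q_T)$. However, $c_\eps(\cdot,1)$ does not converge in $L^2(\Omega)$ along any sequence $\eps\to0$.
\end{enumerate}
\end{remark}

\end{document}
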